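# On the Incompressible Limit for Gas Bubbles of Arbitrary Shape in a Compressible Liquid with Surface Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the classical equations of bubble dynamics from the three-dimensional two-phase compressible Euler equations with surface tension, for irrotational flows with no symmetry. The Mach number $\varepsilon$ of the liquid tends to zero, and the gas-to-liquid density ratio $\delta$ tends to a value $\delta_0\ge0$ at an unrelated rate. For $\delta_0>0$ the limit couples a compressible gas to an incompressible liquid, and we also prove local existence and uniqueness for this problem. For $\delta_0=0$ the pressure becomes uniform in each bubble, and the limit is the non-spherical form of the Rayleigh–Plesset equation. Well-prepared solutions stay smooth as long as the limit does, and they converge at the rate $\varepsilon+|\delta-\delta_0|$. We also justify the first correction, which is acoustic radiation damping. The proof adapts the sound-speed-weighted energy of Disconzi and Luo to two sound speeds and to a vortex sheet.

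**Contents.** 1. Introduction. 2. Preliminary results. 3. Energy estimates. 4. Closing the estimate. 5. The initial data. A. Basic estimates.

## 1 Introduction

We study finitely many gas bubbles in a liquid that fills the rest of $\mathbb R^3$. At time $t$ the gas occupies a bounded open set $\mathcal D_t^-$ with smooth boundary $\Gamma_t$, and the liquid occupies the connected set $\mathcal D_t^+=\mathbb R^3\setminus\overline{\mathcal D_t^-}$. Both phases are compressible and inviscid:
$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho v)=0,\quad \delta_\pm\rho(\partial_tv+v\cdot\nabla v)+\nabla p=0&\text{in }\mathcal D_t^\pm,\\
v_+\cdot\mathbf n=v_-\cdot\mathbf n=\mathcal V,\quad p_--p_+=\sigma\mathcal H&\text{on }\Gamma_t.
\end{cases}\tag{1.1}
$$
Here $\mathbf n$ is the unit normal pointing into the liquid, $\mathcal V$ is the normal speed, $\mathcal H=\operatorname{div}\mathbf n$, and $\sigma>0$ is fixed. We set $\delta_+=1$ and $\delta_-=\delta$, so the physical density of the gas is $\delta\rho_-$. The equations of state are
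$$
p_+=p_\infty+\varepsilon^{-2}P_+(\rho_+),\qquad p_-=P_-(\rho_-),\tag{1.2}
$$
where $P_\pm\in C^\infty(0,\infty)$, $P_\pm'>0$, $P_+(1)=0$ and $P_+'(1)=1$. The flow is irrotational in each phase. The tangential velocity may jump across $\Gamma_t$.

In applications, (1.1) is usually replaced by a simpler model. The liquid is taken to be incompressible, and each bubble $B_t$ is given a uniform pressure determined by its volume:
$$
\begin{cases}
\Delta\phi=0\ \text{ in }\mathcal D_t^+,\qquad \phi\to0\ \text{ at infinity},\qquad \partial_{\mathbf n}\phi=\mathcal V\ \text{ on }\Gamma_t,\\
p_\infty-\partial_t\phi-\frac12|\nabla\phi|^2=P_-(\mathfrak m_B/|B_t|)-\sigma\mathcal H\ \text{ on }\partial B_t,
\end{cases}\tag{1.3}
$$
with constants $\mathfrak m_B>0$. For one ball of radius $R(t)$ this is the Rayleigh–Plesset equation
$$
R\ddot R+\tfrac32\dot R^2=P_-\Big(\frac{3\mathfrak m_B}{4\pi R^3}\Big)-p_\infty-\frac{2\sigma}{R}.\tag{1.4}
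$$

Our purpose is to derive (1.3) from (1.1) as $(\varepsilon,\delta)\to(0,0)$. We also justify the one-sided limit $\varepsilon\to0$, in which the gas stays compressible. We know of no earlier proof of either limit for the nonlinear three-dimensional problem without symmetry. The number and shape of the bubbles, the amplitude of their motion and the size of the velocity jump are unrestricted.

### 1.1 Potentials and the reference domain

Let $R_\pm$ be the inverse of the function $\rho\mapsto\int_1^\rho P_\pm'(s)s^{-1}ds$. Write $v=\nabla\phi$ and $h=-\partial_t\phi-\frac12|\nabla\phi|^2$. Bernoulli's law replaces the momentum equations by
$$
\begin{aligned}
\rho_+&=R_+(\varepsilon^2h_+),& p_+&=p_\infty+h_+\int_0^1R_+(s\varepsilon^2h_+)\,ds,\\
\rho_-&=R_-(\theta+\delta h_-),& p_-&=P_-(\rho_-),
\end{aligned}\tag{1.5}
$$
where $\theta$ is a function of time in each bubble. We denote by $(E_{\varepsilon,\delta})$ the system formed by (1.5), conservation of mass and the interface conditions. It makes sense for all $(\varepsilon,\delta)\in[0,1]^2$.

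If $\delta=0$, then $\rho_-$ is constant in each bubble and hence equals $\mathfrak m_B/|B_t|$. Thus $(E_{0,0})$ consists of (1.3) and a decoupled Neumann problem for $\phi_-$.

Put $\Omega^\pm=\mathcal D_0^\pm$ and $\Gamma=\Gamma_0$ for a fixed reference configuration. Let $r$ be the signed distance to $\Gamma$, positive in $\Omega^+$, and let $N=\nabla r$. Functions on $\Gamma$ are extended to a fixed collar as constants along the normals. Fix a cutoff $\chi(r)$ supported in the collar and equal to $1$ near $\Gamma$.

A *frame* on $I=[T_0,T]$ is a smooth family of diffeomorphisms $\bar\Phi(t,\cdot)$ of $\mathbb R^3$ that equal the identity outside a fixed ball. For a function $\psi$ on $I\times\Gamma$ with $|\psi|\le\psi_0$, where $\psi_0$ is small, set
$$
\Phi(t,y)=\bar\Phi\big(t,y+\chi\psi N\big),\qquad a=(\nabla\Phi)^{-1},\qquad J=\det\nabla\Phi .
$$
We take $\mathcal D_t^\pm=\Phi(t,\Omega^\pm)$ and regard all unknowns as functions of $(t,y)$. Then
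$$
v=a^T\nabla\phi,\qquad h=-\partial_t\phi+\partial_t\Phi\cdot v-\tfrac12|v|^2,\qquad w:=a(v-\partial_t\Phi),
$$
and the material derivative is $D=\partial_t+w\cdot\nabla$.

The unknown is $\mathbf u=(\phi_+,\phi_-,\theta,\psi)$. We normalize the potentials by requiring that $\phi_+$ lie in $L^6(\Omega^+)$ and that $\phi_-$ have mean zero on each component of $\Omega^-$.

### 1.2 Background

Equation (1.4) goes back to Rayleigh [17] and Plesset [14], and Benjamin [2] developed the Hamiltonian theory of (1.3). Corrections for the compressibility of the liquid were obtained formally by Keller and Kolodner [7] and by Prosperetti and Lezzi [15]. Burtea and Gérard-Varet [3] start from a compressible gas in an incompressible liquid and derive reduced models by a variational method.

The rigorous results on bubbles in an inviscid compressible liquid that we know of are either linear or symmetric. Shapiro and Weinstein [20] treat the linearization at a spherical equilibrium, and Zou [26] treats spherically symmetric nonlinear motions. Li and Sini [10] justify reduced descriptions for the linearized two-phase problem. The limit in which only one of two fluids becomes incompressible was established in one space dimension by Colombo and Guerra [4].

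In fixed domains the incompressible limit is classical [8]. For one liquid with a free surface it was proved by Lindblad and Luo [11] when $\sigma=0$ and by Disconzi and Luo [6] when $\sigma>0$; see also [13]. Local existence at fixed sound speed was proved in [5] for one phase and in [22] for two. Zhang [24, 25] treats vortex sheets in the limit where both phases become incompressible together. Pusateri [16] lets the density ratio of two incompressible fluids tend to zero. In all these limits the volume of each phase is ultimately conserved. Here the gas undergoes compressions of order one.

### 1.3 The sound speeds

The two sound speeds are
$$
c_+=\varepsilon^{-1}\sqrt{P_+'(\rho_+)},\qquad c_-=\delta^{-1/2}\sqrt{P_-'(\rho_-)} .
$$
We call $\mathbf u$ *$K$-admissible* if
$$
|\psi|\le\psi_0,\qquad K^{-1}\le\rho_\pm\le K,\qquad |v_\pm-\partial_t\Phi|\le c_\pm/2 .
$$
The last condition will be met by choosing a frame that moves with the gas, since $c_+\to\infty$.

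### 1.4 The main results

**Definition 1.1.** With Sobolev norms taken in space and time, put
$$
\|\mathbf u\|_k=\|\nabla\phi_+\|_{H^k(I\times\Omega^+)}+\varepsilon\|\phi_+\|_{H^k(I\times\Omega^+)}+\|\phi_-\|_{H^k(I\times\Omega^-)}+\|\theta\|_{H^k(I)}+\|\psi\|_{H^k(I\times\Gamma)} .
$$
We say that $\mathbf u$ is *smooth* if all these norms are finite. For time-independent $\mathbf u$, the same expression without the time variable is denoted by $[\mathbf u]_k$.

*Compatible data* are a sequence $(\mathbf u_j)_{j\ge0}$, with all $[\mathbf u_j]_k$ finite, such that a smooth function with $\partial_t^j\mathbf u(0)=\mathbf u_j$ satisfies $(E_{\varepsilon,\delta})$ to infinite order at $t=0$. For $\varepsilon,\delta>0$, the equations determine the $\mathbf u_j$ from the initial interface, density and velocity, and this requirement is the usual set of compatibility conditions.

Fix $\delta_0\in[0,1]$ and a smooth solution $\bar{\mathbf u}$ of $(E_{0,\delta_0})$ on an interval $[0,T]$ of any length. As the frame we take the flow of a smooth, compactly supported extension of its gas velocity. Then $\bar\psi=0$ and $\bar w_-=0$.

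Let $\bar V(t)$ be the volume of the gas and put $A=-\bar V'/4\pi$, so that $\bar\phi_+=A(t)/|y|+O(|y|^{-2})$. Extend $A$ smoothly to $t<0$ with bounded support. Choose $\ell$ so that the collar lies in $\{|y|<\ell\}$ and the frame is the identity outside this ball. Let $\chi_\infty$ be a cutoff equal to $0$ for $|y|\le\ell$ and to $1$ for $|y|\ge2\ell$.

Define $\mathbf u^a$ by replacing $\bar\phi_+$ in $\bar{\mathbf u}$ with
$$
\phi_+^a=\bar\phi_+-\varepsilon(1-\chi_\infty)A'(t)+\chi_\infty\frac{A(t-\varepsilon|y|)-A(t)}{|y|}.\tag{1.6}
$$
This adds the sound wave emitted by the bubbles. We measure the parameters and the data by
$$
\omega=\varepsilon+|\delta-\delta_0|,\qquad d_k=\sum_{j\le k}\big[\mathbf u_j-\partial_t^j\mathbf u^a(0)\big]_k .
$$

**Theorem 1.1.** For every $k$ there are $k'$, $c>0$ and $C$, independent of $(\varepsilon,\delta)\in[0,1]^2$, with the following property. If compatible data satisfy $\omega+d_{k'}\le c$, then $(E_{\varepsilon,\delta})$ has a unique smooth solution with these data on the whole interval $[0,T]$, and
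$$
\|\mathbf u-\mathbf u^a\|_k\le C(\omega+d_{k'}).
$$

The limit follows from this uniform estimate.

**Theorem 1.2.** Under the assumptions of Theorem 1.1 with $k\ge4$,
$$
\|\mathbf u-\bar{\mathbf u}\|_{C^{k-3}}\le C(\omega+d_{k'}),
$$
where the norm is taken over $[0,T]$ and the entire reference domains. Hence the interface, both velocities and both pressures converge uniformly at this rate. If $\delta_0=0$, the limit solves (1.3).

In particular, every positive solution of (1.4) on a compact time interval is such a limit, and the approximating flows need not be spherical. The next theorem provides the data and identifies the first effect of the compressibility of the liquid.

**Theorem 1.3.** For all sufficiently small $\omega$ there is a smooth solution $\mathbf u$ of $(E_{\varepsilon,\delta})$ on $[0,T]$ such that, for every $k$,
$$
\|\mathbf u-\mathbf u^a\|_k+d_k\le C_k\,\omega .
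$$
Moreover, there is a smooth solution $\mathbf u^1$ on $[0,T]$ of $(E_{0,\delta_0})$, with $p_\infty$ replaced by
$$
p_\infty-\frac{\varepsilon}{4\pi}\bar V'''(t),
$$
whose interface satisfies $\|\psi-\psi^1\|_{C^k}\le C_k\big(\varepsilon^{3/2}+|\delta-\delta_0|\big)$ for every $k$.

For a spherical bubble this adds $\varepsilon\bar V'''/4\pi$ to the right side of (1.4). That is the radiation damping term of [7, 15].

**Remark.** The theorems concern potential flows whose data are well prepared to a high finite order. We make no claim about vorticity inside the phases or about ill-prepared data, and $k'$ is far from optimal.

### 1.5 On existence of solutions

We do not rely on any earlier existence theorem for free boundary problems. The method also produces solutions of the limit systems.

**Theorem 1.4.** For every $\delta\in[0,1]$, any compatible data for $(E_{0,\delta})$ generate a unique smooth solution on a short time interval. For $\delta=0$, every smooth interface, smooth decaying harmonic potential and choice of the constants $\mathfrak m_B$ give compatible data.

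### 1.6 Strategy, organization of the paper, and the main difficulties

#### 1.6.1 Weighted estimates

The central idea is taken from Disconzi and Luo [6]. One builds an energy out of time derivatives, weights its compressible part by the sound speed, and couples it to the second variation of the area. The remaining derivatives are then recovered from elliptic estimates.

We need two independent weights. The time derivative of the liquid potential carries the weight $\varepsilon$, and the gradient of the gas potential carries the weight $\delta^{1/2}$.

#### 1.6.2 Cancellations at the interface

As in [6], several boundary terms of top order cannot be estimated separately. The two phases slide along each other, so Lagrangian coordinates do not match across the interface. This produces Kelvin–Helmholtz terms that are absent for one fluid.

We test both phases with the same time derivative. The worst terms then combine into an exact derivative, see (3.7). What remains contains one time derivative of the interface too many, and Lemma 3.2 moves that derivative into the liquid.

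#### 1.6.3 Existence and the initial data

We prove the estimates for the linearized problem, using Alinhac's good unknown [1], and then apply a Nash–Moser iteration in the form given by Saint Raymond [18]. See [23] for such iterations in singular limits.

Well-prepared data are data with bounded time derivatives, as in Kreiss [9]. We construct them by starting before $t=0$ with a small forcing that is switched off by time $0$.

Section 2 derives the linearized system and Section 3 proves the energy estimate. Section 4 proves Theorems 1.1 and 1.2, and Section 5 proves Theorems 1.3 and 1.4.

### 1.7 List of notations

- $\varepsilon_+=\varepsilon$ and $\varepsilon_-=1$. The index $\pm$ is often omitted.
- $\|\cdot\|$ is the norm of $L^2(\Omega^\pm)$, and $|\cdot|_s$ is the norm of $H^s(\Gamma)$.
- $\bar\nabla$ and $\overline{\operatorname{div}}$ are the gradient and divergence on $\Gamma$. We write $w^\top$ for the tangential part of $w$, and $\bar D=\partial_t+w^\top\cdot\bar\nabla$.
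- $V_\pm$ is the completion of $C_c^\infty(\overline{\Omega^\pm})$ for $\|\varphi\|_\pm=\|\nabla\varphi\|+\varepsilon_\pm\|\varphi\|$.
- $t_0\in(T_0,T)$ is fixed. A function is *causal* if it vanishes for $t\le t_0$.
- Constants never depend on $\varepsilon$ or $\delta$.

## 2 Preliminary results

The Sobolev inequality $\|\varphi\|_{L^6(\Omega^+)}\lesssim\|\nabla\varphi\|$ shows that $\|\varphi\|_\pm$ controls the $H^1$ norm on bounded sets, and therefore $|\varphi|_{1/2}$. It also gives $\|\mathbf u\|_{C^k}\lesssim\|\mathbf u\|_{k+3}$.

### 2.1 The nonlinear operator

Put $\varrho=J\rho$. The system $(E_{\varepsilon,\delta})$ is equivalent to $\mathcal F(\mathbf u)=0$, where $\mathcal F=\mathcal F_{\varepsilon,\delta}=(\mathcal M_+,\mathcal M_-,\mathcal K_+,\mathcal K_-,\mathcal L)$ and
$$
\begin{gathered}
\mathcal M=\partial_t\varrho+\operatorname{div}(\varrho w),\qquad \mathcal K=\varrho\,w\cdot N\big|_\Gamma,\\
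\mathcal L=\sigma J\mathcal H+\sum_\pm\pm\big(Jp_\pm+\delta_\pm\mathcal K_\pm\partial_N\phi_\pm\big)\Big|_\Gamma .
\end{gathered}
$$
The terms of $\mathcal L$ that contain $\mathcal K_\pm$ vanish on solutions. They are suggested by Luke's variational principle [12], and they give the linearization a symmetric structure even when $\mathbf u$ is not a solution. We allow $p_\infty$ to be a function of $t$ in a bounded subset of $C^\infty(I)$.

For $\mathbf f=(f_+,f_-,g_+,g_-,g_0)$, let $\|\mathbf f\|_k$ be the sum of the space-time $H^k$ norms of the components and of $\|f_+\|_{H^k(I;V_+')}$. Both scales $\|\cdot\|_k$ satisfy the usual interpolation inequalities, uniformly in $\varepsilon$.

**Lemma 2.1.** There is an integer $m$ such that, for $K$-admissible $\mathbf u$ with $\|\mathbf u\|_m\le K$,
$$
\|\mathcal F(\mathbf u)\|_k\le C_k(1+\|\mathbf u\|_{k+m}).\tag{2.1}
$$
If the segment from $\mathbf u$ to $\mathbf u+\mathbf z$ is $K$-admissible, then
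$$
\|\mathcal F'(\mathbf u)\mathbf z\|_k\le C\|\mathbf z\|_{k+m},\qquad \|\mathcal F(\mathbf u+\mathbf z)-\mathcal F(\mathbf u)-\mathcal F'(\mathbf u)\mathbf z\|_k\le C\|\mathbf z\|_{k+m}^2,\tag{2.2}
$$
where $C$ depends on $k$, $K$ and a bound for $\|\mathbf u\|_{k+m}+\|\mathbf z\|_{k+m}$.

*Proof.* All components except $\mathcal M_+$ are smooth functions of finitely many derivatives of $\mathbf u$ on bounded sets, uniformly in the parameters. Moser's product and composition estimates apply to them.

Since $\partial_tJ=\operatorname{div}(Ja\,\partial_t\Phi)$, we have
$$
\mathcal M_+=\varepsilon\,\partial_t\mathcal A+\operatorname{div}\mathcal B,\qquad \mathcal A=J\varepsilon h\int_0^1R_+'(s\varepsilon^2h)\,ds,\qquad \mathcal B=\varrho w+Ja\,\partial_t\Phi .
$$
Here $\mathcal A$ and $\mathcal B$ are uniformly smooth functions of $(t,y,\varepsilon\partial_t\phi_+,\nabla\phi_+,\psi,\partial\psi)$. For large $|y|$ they vanish when $(\varepsilon\partial_t\phi_+,\nabla\phi_+)=0$. Moser's estimates apply to them too. It remains to note that
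$$
\|\varepsilon\partial_t\mathcal A+\operatorname{div}\mathcal B\|_{V_+'}\lesssim\|\partial_t\mathcal A\|+\|\mathcal B\|_{H^1}.\qquad∎
$$

### 2.2 The linearized equations

Let $\mathbf z=(\dot\phi_+,\dot\phi_-,\dot\theta,\zeta)$ be a causal variation of $\mathbf u$. The induced variation of $\Phi$ satisfies
$$
X:=a\dot\Phi=\beta\zeta N,\qquad \beta=\frac{\chi}{1+\chi'\psi}.
$$
Put $\tilde u_\pm=\dot\phi_\pm-X\cdot\nabla\phi_\pm$, and let $\langle\cdot\rangle$ be the mean over each component of $\Omega^-$. Define
$$
u_+=\tilde u_+,\qquad u_-=\tilde u_--\langle\tilde u_-\rangle,\qquad \lambda=\delta\langle\tilde u_-\rangle-\int_{t_0}^t\dot\theta,
$$
$$
U_+=u_+,\qquad U_-=\lambda+\delta u_- .\tag{2.3}
$$
Thus $\nabla U_\pm=\delta_\pm\nabla u_\pm$. The map $\mathbf z\mapsto(u_+,u_-,\lambda,\zeta)$ is a bijection, with inverse
$$
\begin{gathered}
\dot\phi_+=u_++X\cdot\nabla\phi_+,\qquad \dot\phi_-=u_-+X\cdot\nabla\phi_--\langle X\cdot\nabla\phi_-\rangle,\\
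\dot\theta=-\partial_t\big(\lambda+\delta\langle X\cdot\nabla\phi_-\rangle\big).
\end{gathered}\tag{2.4}
$$
Let $\kappa=JR_\pm'$, with $R_\pm'$ evaluated at the arguments in (1.5), and set
$$
\mathsf G=\varrho\,aa^T-\delta_\pm\varepsilon_\pm^2\kappa\,w\otimes w,\qquad Q=\mathsf G\nabla u-\varepsilon_\pm^2\kappa\,(\partial_tU)\,w .
$$

**Lemma 2.2.** Let $\mathbf u$ be $K$-admissible with $\|\mathbf u\|_m\le K$. The equation $\mathcal F'(\mathbf u)\mathbf z=(\dot{\mathcal M}_\pm,\dot{\mathcal K}_\pm,\dot{\mathcal L})$ is equivalent to
$$
\begin{cases}
\varepsilon_\pm^2\partial_t(\kappa DU)-\operatorname{div}Q+b\zeta=f_\pm&\text{in }\Omega^\pm,\\
Q\cdot N-\varrho\bar D\zeta+b'\zeta=g_\pm&\text{on }\Gamma,\\
-\overline{\operatorname{div}}(\mathsf T\bar\nabla\zeta)-\varrho_+\bar D_+U_++\varrho_-\bar D_-U_-+b''\zeta=g_0&\text{on }\Gamma,
\end{cases}\tag{2.5}
$$
where $f=-\dot{\mathcal M}$, $g=\dot{\mathcal K}$ and $g_0=\dot{\mathcal L}-\sum\pm\delta_\pm\dot{\mathcal K}_\pm\partial_N\phi_\pm$.

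The coefficient $b$ is supported in the collar. The matrices $\mathsf G$ and $\mathsf T$ are symmetric, and $\kappa,\varrho,\mathsf G,\mathsf T$ have positive lower bounds depending only on $K$. After increasing $m$, the collection $\mathfrak c=(\kappa,\varrho,w,\mathsf G,\mathsf T,b,b',b'')$ satisfies
$$
\|\mathfrak c\|_{W^{k+5,\infty}}\le C_k(1+\|\mathbf u\|_{k+m}).
$$

*Proof.* Denote by a prime the variation at a fixed Eulerian point. Then $\phi'=\tilde u$ and $h'=-D\tilde u$. By (1.5),
$$
J\rho'=-\varepsilon_\pm^2\kappa DU,\qquad Jp'=-\varrho DU .
$$

The current $\mathbf j=(\varrho,\varrho w)$ is the pullback of $(\rho,\rho v)$, as a space-time vector density, under $(t,y)\mapsto(t,\Phi)$. Its variation is therefore the sum of
$$
\mathbf j'=(-\varepsilon_\pm^2\kappa DU,\;Q)
$$
and the Lie derivative $\partial_\gamma(X^\gamma\mathbf j^\alpha)-\mathbf j^\gamma\partial_\gamma X^\alpha$, where $X^0=0$.

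The space-time divergence of the Lie derivative is $\operatorname{div}(X\mathcal M)=\zeta\operatorname{div}(\beta\mathcal MN)$. Since $N=\nabla r$, and $X=\zeta N$ near $\Gamma$, its normal component on $\Gamma$ is
$$
\zeta\operatorname{div}\big((\varrho w\cdot N)N\big)-\varrho\bar D\zeta .
$$
This gives the first two equations of (2.5).

On $\Gamma$ we have $\varrho D=\varrho\bar D+\mathcal K\partial_N$. Up to a multiple of $\zeta$, the variation of $Jp+\delta_\pm\mathcal K\partial_N\phi$ is therefore
$$
-\varrho DU+\mathcal K\partial_NU+\delta_\pm\dot{\mathcal K}\partial_N\phi=-\varrho\bar DU+\delta_\pm\dot{\mathcal K}\partial_N\phi .
$$

The area of $\Gamma_t$ is $\int_\Gamma\alpha(t,y,\psi,\bar\nabla\psi)$, and its first variation is $\int_\Gamma J\mathcal H\zeta$. Writing $\xi$ for the last argument of $\alpha$, we get $J\mathcal H=\alpha_\psi-\overline{\operatorname{div}}\,\alpha_\xi$. In the linearization of this expression the first-order terms cancel. What remains is $-\overline{\operatorname{div}}(\alpha_{\xi\xi}\bar\nabla\zeta)$ plus a multiple of $\zeta$.

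In an orthonormal tangent basis, $\alpha=|\mathbf n_0+\xi_1\mathbf n_1+\xi_2\mathbf n_2|$ with three linearly independent vectors $\mathbf n_i$. Hence $\mathsf T=\sigma\alpha_{\xi\xi}$ is positive definite.

Finally, $c_\pm^2=\varrho/(\delta_\pm\varepsilon_\pm^2\kappa)$, so admissibility gives $\mathsf G\ge\frac34\varrho\,aa^T$. The bounds on $\mathfrak c$ follow from the composition estimates in $W^{k,\infty}$. ∎

### 2.3 The radiated wave

Extend $\bar{\mathbf u}$ to $I=[-\tau,T]$ by applying Seeley's reflection [19] in time to $\bar\phi_+-\chi_\infty A/|y|$ and to the other components. The extended $\bar\phi_+$ is harmonic for $|y|\ge2\ell$ and has monopole coefficient $A$. We fix $\tau$ so small that the extension is admissible, with $|\bar v_--\partial_t\bar\Phi|$ small.

Suppose that $\mathbf u^0$ is smooth for $\varepsilon=0$ and that its liquid potential is harmonic for $|y|\ge2\ell$, with monopole coefficient $A_0$. Suppose that $A_0$ is extended smoothly to $(-\infty,T]$, with support in a fixed interval. Let $(\mathbf u^0)^\sharp$ be obtained from $\mathbf u^0$ by formula (1.6) with $A_0$ in place of $A$. Thus $\mathbf u^a=\bar{\mathbf u}^\sharp$. Put $\mathbf J=(0,0,0,0,J|_\Gamma)$.

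**Lemma 2.3.** We have
$$
\|(\mathbf u^0)^\sharp\|_k\le C,\qquad \|(\mathbf u^0)^\sharp-\mathbf u^0\|_{C^k}\le C\varepsilon,
$$
where $C$ is linear in finitely many norms of $\mathbf u^0$ (taken with $\varepsilon=0$) and of $A_0$. If $\mathbf u^0$ is close to $\bar{\mathbf u}$ and $\omega$ is small, then
$$
\big\|\mathcal F_{\varepsilon,\delta}\big((\mathbf u^0)^\sharp\big)-\mathcal F_{0,\delta_0}(\mathbf u^0)-\varepsilon A_0''\mathbf J\big\|_k\le C\big(\varepsilon^{3/2}+|\delta-\delta_0|\big),\tag{2.6}
$$
with $C$ depending on finitely many of the same norms.

*Proof.* For $|y|\ge3\ell$ the new potential is $\phi=W+\phi^\flat$, where $W=A_0(t-\varepsilon|y|)/|y|$ and $\phi^\flat$ is harmonic. All derivatives of $\phi^\flat$ are $O(|y|^{-2})$. The wave $W$ is supported in $\varepsilon|y|\le C$. Its derivatives are $O(|y|^{-1})$, and those of $\nabla W$ are $O(|y|^{-2}+\varepsilon|y|^{-1})$. This gives the first bound. The second follows from
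$$
\frac{A_0(t-\varepsilon|y|)-A_0(t)}{|y|}=-\varepsilon\int_0^1A_0'(t-s\varepsilon|y|)\,ds .
$$

For $|y|\le3\ell$, the same identity shows that the potential changes by $-\varepsilon A_0'(t)+O(\varepsilon^2)$. So $v_+$ and $\rho_+$ change by $O(\varepsilon^2)$, while $p_+$ changes by $\varepsilon A_0''+O(\varepsilon^2)$. The gas quantities change by $O(|\delta-\delta_0|)$. This proves (2.6) in the bounded region.

For $|y|\ge3\ell$ we use $R_+'(0)=1$ and $\Delta W=\varepsilon^2\partial_t^2W$ to obtain
$$
\mathcal M_+=\partial_t\rho+\Delta W+\operatorname{div}\big((\rho-1)\nabla\phi\big)=\varepsilon^2O(|y|^{-2}),
$$
together with all derivatives. By Hardy's inequality,
$$
\int_{|y|\ge3\ell}\frac{\varepsilon^2|\varphi|}{|y|^2}\lesssim\varepsilon^2\Big\|\frac1{|y|(1+\varepsilon|y|)}\Big\|_{L^2(\mathbb R^3)}\|\varphi\|_+\lesssim\varepsilon^{3/2}\|\varphi\|_+ .
$$
This is the required bound in $V_+'$. ∎

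Since $c_+\to\infty$ and the frame follows the gas, the lemma has the following consequence. There is a $K$ such that, for all small $\omega$,
$$
\|\mathbf u-\mathbf u^a\|_m\le2/K\quad\Longrightarrow\quad\mathbf u\text{ is }K\text{-admissible}.\tag{2.7}
$$

## 3 Energy estimates

We now study (2.5) with smooth causal right side $\mathbf f$. The coefficients may be any smooth functions with bounded derivatives such that $\mathsf G$ and $\mathsf T$ are symmetric, $b$ is supported in the collar, and
$$
\kappa,\varrho,\mathsf G,\mathsf T\ge K^{-1},\qquad\|\mathfrak c\|_{W^{4,\infty}}\le K .
$$
For the existence proof we add $\nu\partial_t^2\zeta$, with $0\le\nu\le1$, to the left side of the third equation.

By a *weak solution* we mean a causal $(u_+,u_-,\lambda,\zeta)$ that satisfies (2.5) in the variational sense and is smooth in time, with $u_\pm\in V_\pm$, $\langle u_-\rangle=0$ and $\zeta\in H^1(\Gamma)$.

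Fix $k$ and put $\Lambda=\max(1,\|\mathfrak c\|_{W^{k+5,\infty}})^{1/(k+1)}$. Let $\mathfrak c^{[i]}$ denote any product of coefficients carrying at most $i$ derivatives in total. By interpolation,
$$
\|\mathfrak c^{[i+4]}\|_{L^\infty}\lesssim\Lambda^i\qquad(0\le i\le k+1).\tag{3.1}
$$
Implicit constants depend on $K$ and $k$, but not on $\Lambda$ or $\nu$.

A subscript $n$ denotes $\partial_t^n$. The weighted energy is
$$
E_n=\frac12\sum_\pm\int_{\Omega^\pm}\big(\varepsilon_\pm^2\kappa U_{n+1}^2+\delta_\pm\mathsf G\nabla u_n\cdot\nabla u_n\big)+\frac12\int_\Gamma\big(\mathsf T\bar\nabla\zeta_n\cdot\bar\nabla\zeta_n+\nu\zeta_{n+1}^2\big).
$$
We also set
$$
\mathcal N_n(t)=\sup_{s\le t}\big(E_n+|\zeta_n|_0^2\big)^{1/2},\qquad Y_n=\sum_{i=0}^n\Lambda^i\|\mathbf f\|_{n+2-i},\qquad Z_n=\|\mathbf f\|_{n+2}+\sum_{i=1}^n\Lambda^i\mathcal N_{n-i}(T).
$$
Causality and (2.3) imply
$$
\varepsilon_\pm\|U_n(t)\|\lesssim\int_{t_0}^t\mathcal N_n,\qquad\|U_n\|_\pm+|U_n|_{1/2}\lesssim\mathcal N_n .\tag{3.2}
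$$

**Theorem 3.1.** Every weak solution satisfies
$$
\mathcal N_n(T)\lesssim Y_n\quad(n\le k+1),\qquad\sup_t\|u_{-,n}\|_{H^1}\lesssim Y_{n+1}\quad(n\le k).
$$

The proof occupies the rest of this section. We call a function of $t$ *acceptable* if, for every $\eta>0$, its absolute value is at most
$$
\eta\,\mathcal N_n(t)^2+C_\eta\Big(Z_n^2+\int_{t_0}^t\mathcal N_n^2\Big).
$$

### 3.1 The differentiated equations

Put $Q_n=\mathsf G\nabla u_n-\varepsilon_\pm^2\kappa U_{n+1}w$. We apply $\partial_t^n$ to the variational form of (2.5). For $\varphi\in V_\pm$ and $z\in H^1(\Gamma)$ this gives
$$
\int_{\Omega^\pm}\big(\varepsilon_\pm^2\partial_t(\kappa DU_n)\varphi+Q_n\cdot\nabla\varphi\big)\pm\int_\Gamma\varrho\,(\bar D\zeta_n)\varphi=\mathcal R_\pm[\varphi],\tag{3.3}
$$
$$
\int_\Gamma\big(\nu\zeta_{n+2}z+\mathsf T\bar\nabla\zeta_n\cdot\bar\nabla z\big)-\sum_\pm\pm\int_\Gamma\varrho\,(\bar DU_n)z=\mathcal R_0[z].\tag{3.4}
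$$
Tangential derivatives of traces are understood by duality. By Leibniz's rule, the right sides are finite sums of terms of three types.

**(a)** For $0\le i\le n$, the terms
$$
\varepsilon_\pm^2\int_{\Omega^\pm}\big(\mathfrak c^{[i+1]}U_{n+1-i}+\mathfrak c^{[i+1]}\cdot\nabla U_{n-i}\big)\varphi .
$$

**(b)** The sources $\int f_n\varphi\mp\int_\Gamma g_n\varphi$ and $\int_\Gamma g_{0,n}z$, and for $1\le i\le n$ the terms
$$
\int_{\Omega^\pm}\Big(\mathfrak c^{[i]}\nabla u_{n-i}\cdot\nabla\varphi+\varepsilon_\pm^2U_{n+1-i}\,\mathfrak c^{[i]}\cdot\nabla\varphi+(\partial_t^ib)\zeta_{n-i}\varphi\Big),
$$
$$
\int_\Gamma\big(\mathfrak c^{[i+1]}\zeta_{n-i}+\mathfrak c^{[i]}\cdot\bar\nabla\zeta_{n-i}\big)\varphi,
$$
$$
\int_\Gamma\Big(\mathfrak c^{[i]}\bar\nabla\zeta_{n-i}\cdot\bar\nabla z+\mathfrak c^{[i]}\zeta_{n-i}z+U_{n-i}\big(\mathfrak c^{[i+1]}z+\mathfrak c^{[i]}\cdot\bar\nabla z\big)\Big).
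$$

**(c)** The terms
$$
\int_\Gamma\mathfrak c^{[1]}\zeta_n\varphi,\qquad\int_{\Omega^\pm}b\zeta_n\varphi,\qquad\int_\Gamma\mathfrak c^{[1]}U_nz,\qquad\int_\Gamma b''\zeta_nz .
$$

### 3.2 Bounds for the velocity of the interface

The energy does not control $\zeta_{n+1}$ uniformly in $\nu$. The equation in the liquid provides a substitute.

**Lemma 3.2.** If $\varphi$ is a function on $I\times\Omega^+$ supported in the collar, then
$$
\Big|\int_{t_0}^t\!\!\int_\Gamma\zeta_{n+1}\varphi\Big|\lesssim\mathcal N_n(t)\,\varepsilon\|\varphi(t)\|+\int_{t_0}^t(\mathcal N_n+Z_n)\big(\|\varphi\|_{H^1}+\varepsilon\|\partial_t\varphi\|\big).\tag{3.5}
$$
Consequently the following functions are acceptable:
$$
\mathcal N_n(t)\,|\zeta_n(t)|_{1/2},\qquad\int_{t_0}^t\!\!\int_\Gamma\mathfrak c^{[1]}\zeta_{n+1}U_{\pm,n},\qquad\int_{t_0}^t\!\!\int_{\Omega^\pm}b\,\zeta_{n+1}U_{\pm,n}.\tag{3.6}
$$

*Proof.* Use (3.3) in the liquid with the test function $\varphi/\varrho$. By (3.1) and (3.2),
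$$
\int_\Gamma\zeta_{n+1}\varphi=-\varepsilon^2\int_{\Omega^+}\partial_t(\kappa DU_n)\frac\varphi\varrho+O\big((\mathcal N_n+Z_n)\|\varphi\|_{H^1}\big).
$$
Integrate in time, integrate the first term by parts, and use $\varepsilon\|DU_n\|\lesssim\mathcal N_n$. This gives (3.5).

Given $\eta>0$, spectral decomposition on $\Gamma$ provides finitely many smooth functions $e_j$ such that
$$
|z|_{1/2}\le\eta|z|_1+\sum_j\Big|\int_\Gamma ze_j\Big|\qquad\text{for all }z\in H^1(\Gamma).
$$
Extend the $e_j$ to time-independent functions $\varphi_j$ supported so close to $\Gamma$ that $\sum\|\varphi_j\|\le\eta$. Then (3.5) yields
$$
|\zeta_n(t)|_{1/2}\le C\eta\,\mathcal N_n(t)+C_\eta\int_{t_0}^t(\mathcal N_n+Z_n).
$$
So the first function in (3.6) is acceptable.

Each of the other two has the form $\int\!\!\int_\Gamma\zeta_{n+1}\varphi$ for a suitable $\varphi$ on $\Omega^+$.

- For the boundary integral, take $\varphi=\chi\,\mathfrak c^{[1]}U_{\pm,n}$. The coefficient is extended from $\Gamma$, and $U_{-,n}$ is reflected across $\Gamma$.
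- For the volume integral, integrate $bU_{\pm,n}$, times the volume element, along the normals. This gives a function on $\Gamma$. Take $\varphi$ to be $\chi$ times its extension.

In each case (3.2) gives
$$
\|\varphi\|_{H^1}+\varepsilon\|\partial_t\varphi\|\lesssim\mathcal N_n,\qquad\varepsilon\|\varphi(t)\|\lesssim\int_{t_0}^t\mathcal N_n .
$$
The claim follows from (3.5) and Young's inequality. ∎

### 3.3 The energy identity

Take $\varphi=U_{\pm,n+1}$ in (3.3) and $z=\zeta_{n+1}$ in (3.4), and add the three equations.

In the interior, the term $\varepsilon_\pm^2\kappa U_{n+1}w\cdot\nabla U_{n+1}$ appears twice with opposite signs. Since $\nabla U=\delta_\pm\nabla u$, the volume integrals on the left and the first integral in (3.4) sum to $\frac d{dt}E_n+O(\mathcal N_n^2)$.

On $\Gamma$, the products $\varrho\,\zeta_{n+1}U_{n+1}$ cancel in each phase. The Kelvin–Helmholtz terms remain, and integration by parts on $\Gamma$ gives
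$$
\begin{aligned}
\int_\Gamma\varrho w^\top\cdot\big(U_{n+1}\bar\nabla\zeta_n-\zeta_{n+1}\bar\nabla U_n\big)
={}&\frac d{dt}\int_\Gamma U_n\,\varrho w^\top\cdot\bar\nabla\zeta_n-\int_\Gamma U_n\,\partial_t(\varrho w^\top)\cdot\bar\nabla\zeta_n\\
&+\int_\Gamma\zeta_{n+1}U_n\,\overline{\operatorname{div}}(\varrho w^\top).
\end{aligned}\tag{3.7}
$$
The integral under $d/dt$ is $O(|U_n|_{1/2}|\zeta_n|_{1/2})$, and the second integral is $O(\mathcal N_n^2)$. The third is of the form treated in (3.6). Thus the time integral of (3.7) is acceptable.

### 3.4 Control of the remainders

*Type (a).* These terms are bounded by $(\mathcal N_n+Z_n)\,\varepsilon_\pm\|U_{n+1}\|\lesssim(\mathcal N_n+Z_n)\mathcal N_n$.

*Type (b).* Such a term is a time-dependent linear functional $\Theta$, and
$$
\int_{t_0}^t\Theta[U_{n+1}]=\Theta[U_n](t)-\int_{t_0}^t(\partial_t\Theta)[U_n].
$$
The unknowns in $\Theta$ are controlled by $\mathcal N_{n-i}$ with $i\ge1$. Hence (3.1) and (3.2) give
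$$
|\Theta[U_n]|\lesssim Z_n\mathcal N_n,\qquad|(\partial_t\Theta)[U_n]|\lesssim(\mathcal N_n+Z_n)\mathcal N_n .
$$
For the term containing $\nabla u_{n-i}$ we have used $\nabla U_n=\delta_\pm\nabla u_n$, which gives each factor its weight $\delta_\pm^{1/2}$. The same argument applies to the terms tested with $\zeta_{n+1}$.

*Type (c).* In the first two terms, move the time derivative from $U_{n+1}$ to the other factors. This produces a term $O(\mathcal N_n|\zeta_n|_0)$ at time $t$, an integral of $O(\mathcal N_n^2)$, and a term listed in (3.6). The third term is listed in (3.6). The fourth equals $\frac12\frac d{dt}\int_\Gamma b''\zeta_n^2+O(\mathcal N_n^2)$.

*Proof of Theorem 3.1.* We have shown that $E_n(t)$ is acceptable, and so is $|\zeta_n(t)|_0^2$ by Lemma 3.2. Take the supremum in time, choose $\eta$ small and apply Gronwall's inequality. This gives $\mathcal N_n(T)\lesssim Z_n$. Induction on $n$ yields $\mathcal N_n(T)\lesssim Y_n$.

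To remove the weight from the gas velocity, take $\varphi=u_{-,n}$ in (3.3). The quantities $\|U_{-,n+2}\|$, $\|\nabla U_{-,n+1}\|$ and $|\zeta_{n+1}|_0$ are bounded by $\mathcal N_{n+1}$. Poincaré's inequality therefore gives
$$
\|u_{-,n}\|_{H^1}\lesssim Y_{n+1}+\sum_{i=1}^n\Lambda^i\|\nabla u_{-,n-i}\| .
$$
Another induction on $n$ completes the proof. ∎

## 4 Closing the estimate

### 4.1 The linear problem

**Theorem 4.1.** For all $(\varepsilon,\delta)\in[0,1]^2$, the system (2.5) has exactly one smooth causal solution, and
$$
\|(u_+,u_-,\lambda,\zeta)\|_k\le C_k\big(\|\mathbf f\|_{k+3}+\|\mathfrak c\|_{W^{k+5,\infty}}\|\mathbf f\|_2\big).\tag{4.1}
$$

*Proof. Existence.* First let $\varepsilon,\delta,\nu>0$. Apply Galerkin's method to $(U_+,U_-,\zeta)$ in $H^1(\Omega^+)\times H^1(\Omega^-)\times H^1(\Gamma)$. The mass matrix is positive definite, so the approximate problems have smooth causal solutions.

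Sections 3.3 and 3.4 use only the test functions $U_{n+1}$ and $\zeta_{n+1}$, which lie in the Galerkin space. The conclusions (3.6) now follow directly from $|\zeta_{n+1}|_0\lesssim\nu^{-1/2}\mathcal N_n$, with constants depending on $\nu$. Thus all time derivatives of the approximations are bounded, and we obtain a weak solution.

In general, keep the coefficients $\mathfrak c$ fixed and replace $\varepsilon$ and $\delta$ by $\max(\varepsilon,\nu)$ and $\max(\delta,\nu)$. This does not increase $\|\mathbf f\|_k$. Theorem 3.1 bounds the resulting weak solutions uniformly in $\nu$. A weak limit as $\nu\to0$ is a weak solution of (2.5), and Theorem 3.1 shows that it is unique.

*Spatial derivatives.* Put
$$
\mathcal E_{n,l}=\sup_t\Big(\|\nabla u_{+,n}\|_{H^l}+\varepsilon\|u_{+,n}\|+\|u_{-,n}\|_{H^{l+1}}+|\lambda_n|+|\zeta_n|_{l+1/2}\Big).
$$
We claim that $\mathcal E_{n,l}\lesssim Y_{n+l+1}$ for $n+l\le k$. For $l=0$ this is Theorem 3.1. We argue by induction on $l$ and, for fixed $l$, on $n$.

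Differentiate the third equation of (2.5) $n$ times and apply (A.2). This bounds $|\zeta_n|_{l+1/2}$. The leading terms on the right are $|U_{n+1}|_{l-3/2}$ and $|\bar\nabla U_n|_{l-3/2}$, which are controlled by $\mathcal E_{n+1,l-1}$ and $\mathcal E_{n,l-1}$.

Next apply (A.1) to the first two equations, differentiated $n$ times. The leading terms on the right are
$$
\varepsilon_\pm^2\|U_{n+2}\|_{H^{l-1}},\qquad\varepsilon_\pm^2\|U_{n+1}\|_{H^l},\qquad|\zeta_{n+1}|_{l-1/2},\qquad|\zeta_n|_{l+1/2}.
$$
The first is bounded by $\mathcal N_{n+1}(T)$ if $l=1$ and by $\mathcal E_{n+2,l-2}$ if $l\ge2$. The next two are bounded by $\mathcal E_{n+1,l-1}$. The last has just been estimated.

In both steps the sources are bounded by $\|\mathbf f\|_{n+l+1}$. Every other term has derivatives moved from the unknown to a coefficient, or is of lower order. By (3.1), it is bounded by $\Lambda^{n+l-n'-l'}\mathcal E_{n',l'}$ for an earlier pair $(n',l')$ with $n'+l'\le n+l$, or by $\Lambda^i\mathcal N_{n+1-i}(T)$. Since $\Lambda Y_j\le Y_{j+1}$, the claim follows.

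The left side of (4.1) is therefore at most $CY_{k+1}$. By interpolation,
$$
Y_{k+1}\lesssim\|\mathbf f\|_{k+3}+\Lambda^{k+1}\|\mathbf f\|_2 .\qquad∎
$$

We combine Theorem 4.1 with Lemma 2.2 and (2.4), and increase $m$ one last time. If $\mathbf u$ is smooth and $K$-admissible with $\|\mathbf u\|_m\le K$, then $\mathcal F'(\mathbf u)$ is a bijection between the spaces of smooth causal functions, and
$$
\|\mathcal F'(\mathbf u)^{-1}\mathbf g\|_k\le C_k\big(\|\mathbf g\|_{k+m}+\|\mathbf u\|_{k+m}\|\mathbf g\|_m\big).\tag{4.2}
$$
The same estimates hold on $[T_0,t]$, uniformly for $t\in[t_0,T]$.

### 4.2 The continuity argument

**Lemma 4.2.** Let $\mathbf u^0$ and $\mathbf w$ be smooth, with $\mathbf w$ causal, and suppose that the segment from $\mathbf u^0$ to $\mathbf u^0+\mathbf w$ is $K$-admissible. Put $\mathbf f=\mathcal F(\mathbf u^0+\mathbf w)-\mathcal F(\mathbf u^0)$. Then
$$
\|\mathbf w\|_k\le C\|\mathbf f\|_{k+m},
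$$
where $C$ depends on $k$, $K$ and a bound for $\|\mathbf u^0\|_{k+8m}+\|\mathbf w\|_{k+8m}$.

*Proof.* Let $x(t)$ be the norm $\|\mathbf w\|_k$ taken on $[T_0,t]$. Apply (4.2) and (2.2) on that interval, together with
$$
\|\mathbf w\|_{k+2m}\lesssim\|\mathbf w\|_k^{3/4}\|\mathbf w\|_{k+8m}^{1/4}.
$$
We obtain $x(t)\le C\|\mathbf f\|_{k+m}+Cx(t)^{3/2}$. The function $x$ is continuous and $x(t_0)=0$. Hence $x\le2C\|\mathbf f\|_{k+m}$ if $\|\mathbf f\|_{k+m}$ is below a fixed threshold. Above that threshold, the claim follows from the assumed bound on $\mathbf w$. ∎

### 4.3 The iteration

**Theorem 4.3.** Let $\mathbf u^0$ be smooth, and suppose that every $\mathbf u$ with $\|\mathbf u-\mathbf u^0\|_m\le1/K$ is $K$-admissible. Let $\mathbf f$ be smooth and causal, with $\|\mathbf u^0\|_{25m}+\|\mathbf f\|_{24m}\le K$.

There is $c>0$, depending on $K$ but not on $(\varepsilon,\delta)$, such that if $\|\mathbf f\|_m\le c$, then
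$$
\mathcal F(\mathbf u^0+\mathbf w)=\mathcal F(\mathbf u^0)+\mathbf f
$$
has a smooth causal solution with $\|\mathbf w\|_m\le1/(2K)$. For every $k$,
$$
\|\mathbf w\|_k\le C\|\mathbf f\|_{k+m},
$$
where $C$ depends on $k$, $K$ and a bound for $\|\mathbf u^0\|_{2k+25m}+\|\mathbf f\|_{2k+25m}$.

*Proof.* Put $G(\mathbf w)=\mathcal F(\mathbf u^0+\mathbf w)-\mathcal F(\mathbf u^0)-\mathbf f$. Let $S_s$ be the smoothing operators of Lemma A.2. For $s_0\ge2$ set $s_{i+1}=s_i^{3/2}$, and define
$$
\mathbf w_0=0,\qquad\mathbf z_i=-G'(\mathbf w_i)^{-1}G(\mathbf w_i),\qquad\mathbf w_{i+1}=\mathbf w_i+S_{s_i}\mathbf z_i .
$$
We prove by induction that
$$
\|\mathbf w_i\|_{2m}\le1/(2K),\qquad\|G(\mathbf w_i)\|_m\le s_i^{-10m}.\tag{4.3}
$$
For $i=0$ this holds if $c=s_0^{-10m}$.

Assume (4.3) up to the index $i$. By (4.2) and (2.1), for $j\le i$,
$$
\|\mathbf z_j\|_0\le Cs_j^{-10m},\qquad\|\mathbf z_j\|_k\le C_k(1+\|\mathbf w_j\|_{k+2m}).
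$$
Hence
$$
1+\|\mathbf w_{j+1}\|_{k+2m}\le C_ks_j^{2m}\big(1+\|\mathbf w_j\|_{k+2m}\big).
$$
Since $\prod_{j<i}s_j\le s_i^2$, we obtain
$$
\|\mathbf z_i\|_k\le C_k^{\,i+1}s_i^{4m}\le C_k's_i^{5m},\tag{4.4}
$$
with $C_k'$ independent of $i$ and of $s_0$.

We have $\|S_{s_j}\mathbf z_j\|_{2m}\le Cs_j^{-8m}$. So the first part of (4.3) persists if $s_0$ is large. By (2.2), and by (4.4) with $k=23m$,
$$
\|G(\mathbf w_{i+1})\|_m\le C\|(1-S_{s_i})\mathbf z_i\|_{2m}+C\|S_{s_i}\mathbf z_i\|_{2m}^2\le Cs_i^{-16m}\le s_{i+1}^{-10m}
$$
for large $s_0$. This proves (4.3).

For every $l$, interpolation gives
$$
\|\mathbf z_i\|_l\lesssim\|\mathbf z_i\|_0^{1/2}\|\mathbf z_i\|_{2l}^{1/2}\le C_ls_i^{-5m/2}.
$$
Thus $\mathbf w_i$ converges in every norm to a solution $\mathbf w$. The norm $\|\mathbf w\|_l$ is bounded in terms of $K$ and $\|\mathbf u^0\|_{2l+2m}+\|\mathbf f\|_{2l+m}$. Lemma 4.2 now gives the last assertion. ∎

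### 4.4 Passing to the limit, proofs of Theorems 1.1 and 1.2

Take $I=[-\tau,T]$, $t_0=0$ and $k'=2k+26m$. Let $\mathbf e_j=\mathbf u_j-\partial_t^j\mathbf u^a(0)$, and let $\chi_0\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. For a small $\eta>0$, form Borel's sum
$$
\mathbf e=\sum_{j\ge0}\chi_0(t/\tau_j)\frac{t^j}{j!}\,\mathbf e_j .
$$
We take $\tau_j=1$ for $j\le k'$. For $j>k'$ we take $\tau_j$ so small that the $j$-th term has $\|\cdot\|_{j-1}$ norm at most $2^{-j}\eta$. Then $\mathbf u^0=\mathbf u^a+\mathbf e$ is smooth, takes the given data, and satisfies $\|\mathbf e\|_{k'}\le Cd_{k'}+\e<br>ta$.

By compatibility, $\mathcal F(\mathbf u^0)$ vanishes to infinite order at $t=0$. Hence $\mathbf f=-1_{\{t>0\}}\mathcal F(\mathbf u^0)$ is smooth and causal. Since $\mathcal F_{0,\delta_0}(\bar{\mathbf u})=0$ for $t\ge0$, Lemmas 2.1 and 2.3 give
$$
\|\mathbf f\|_{k'-m}\le C(\omega+d_{k'}+\eta).
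$$
By (2.7), Theorem 4.3 applies. It yields a solution $\mathbf u=\mathbf u^0+\mathbf w$ on $[0,T]$ with the given data, and
$$
\|\mathbf u-\mathbf u^a\|_k\le C(\omega+d_{k'}+\eta).
$$

Suppose that a second smooth solution has the same data, and let $t_*$ be the last time up to which the two agree. If $t_*<T$, then slightly beyond $t_*$ the second solution can be written in the same frame, and the segment joining the two is admissible. Their difference, extended by zero to $t<0$, is smooth. Lemma 4.2 with $\mathbf f=0$ shows that it vanishes beyond $t_*$, a contradiction.

So the solution is unique, and in particular it does not depend on $\eta$. Letting $\eta\to0$ proves Theorem 1.1.

Theorem 1.2 follows from the embedding $\|\cdot\|_{C^{k-3}}\lesssim\|\cdot\|_k$, the bound $\|\mathbf u^a-\bar{\mathbf u}\|_{C^k}\lesssim\varepsilon$ of Lemma 2.3, and the formulas (1.5). ∎

## 5 The initial data

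### 5.1 Construction of well-prepared solutions, proof of Theorem 1.3

Take $I=[-\tau,T]$ and $t_0=-\tau/2$. Let $\chi_1(t)$ be smooth and causal, and equal to $1$ for $t\ge0$. The operator
$$
\mathcal F^*(\mathbf u)=\mathcal F_{0,\delta_0}(\mathbf u)+\varepsilon A''\mathbf J(\mathbf u)
$$
is that of the limit system with $p_\infty$ replaced by $p_\infty+\varepsilon A''$. For $t\ge0$ this pressure equals $p_\infty-\varepsilon\bar V'''/4\pi$.

*Step 1.* Apply Theorem 4.3 to $\mathcal F^*$, with parameters $(0,\delta_0)$, base point $\bar{\mathbf u}$ and source $-\varepsilon\chi_1A''\mathbf J(\bar{\mathbf u})$. We obtain $\mathbf u^1$ with $\mathbf u^1-\bar{\mathbf u}=O(\varepsilon)$ in every norm, and
$$
\mathcal F^*(\mathbf u^1)=\mathcal F_{0,\delta_0}(\bar{\mathbf u})=0\qquad\text{for }t\ge0 .
$$
The source has no $\mathcal M_+$ component, so $\phi_+^1$ is harmonic for $|y|\ge2\ell$. Its monopole coefficient $A_1$ satisfies $A_1-A=O(\varepsilon)$ in every $C^k$. It equals $A$ on $[-\tau,t_0]$, and we extend it by $A$ to earlier times.

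*Step 2.* Put $\mathbf u^2=(\mathbf u^1)^\sharp$. The first part of Lemma 2.3, applied to $\mathbf u^1-\bar{\mathbf u}$, gives $\|\mathbf u^2-\mathbf u^a\|_k\le C_k\varepsilon$. By (2.6) and $\varepsilon(A_1-A)''=O(\varepsilon^2)$,
$$
\|\mathcal F_{\varepsilon,\delta}(\mathbf u^2)-\mathcal F^*(\mathbf u^1)\|_k\le C_k\big(\varepsilon^{3/2}+|\delta-\delta_0|\big).
$$

*Step 3.* By (2.7), we may apply Theorem 4.3 to $\mathcal F_{\varepsilon,\delta}$, with base point $\mathbf u^2$ and source
$$
\chi_1\big(\mathcal F^*(\mathbf u^1)-\mathcal F_{\varepsilon,\delta}(\mathbf u^2)\big).
$$
The resulting $\mathbf u$ solves $(E_{\varepsilon,\delta})$ for $t\ge0$, and for every $k$,
$$
\|\mathbf u-\mathbf u^2\|_k\le C_k\big(\varepsilon^{3/2}+|\delta-\delta_0|\big).
$$
Since $\mathbf u^2$ and $\mathbf u^1$ have the same interface, this gives the bounds on $\mathbf u-\mathbf u^a$ and on $\psi-\psi^1$.

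The time derivatives of $\mathbf u$ at $t=0$ are compatible because $\mathbf u$ is a solution. The trace theorem in time gives $d_k\le C_k\omega$. ∎

### 5.2 The limit systems, proof of Theorem 1.4

Borel's construction gives a smooth $\mathbf u^0$ with the prescribed data. Rewrite it in the frame generated by a compactly supported extension of its gas velocity. Then $v_-=\partial_t\Phi$ at $t=0$, and $c_+=\infty$. So $\mathbf u^0$ satisfies the hypothesis of Theorem 4.3 on a small interval $[-\tau,\tau]$, with $t_0=0$ and some $K$.

Since $\mathcal F(\mathbf u^0)$ vanishes to infinite order at $t=0$, the source
$$
\mathbf f=-1_{\{t>0\}}\,\chi_0(t/\tau')\,\mathcal F(\mathbf u^0)
$$
tends to zero in every norm as $\tau'\to0$. Theorem 4.3 gives a solution on an interval starting at $0$ on which $\chi_0(t/\tau')=1$. Uniqueness follows as in Section 4.4.

Finally, let $\delta=0$. Suppose that the Taylor expansions in $t$ of $\Gamma_t$ and $\phi_+$ are known to order $j$. The two boundary conditions in (1.3) determine $\Gamma_t$ and the trace of $\phi_+$ to order $j+1$. The exterior Dirichlet problem then determines $\phi_+$ to order $j+1$. This defines both expansions to all orders.

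In each bubble, define $\theta$ by $R_-(\theta)=\mathfrak m_B/|B_t|$, and define $\phi_-$ by
$$
\Delta\phi_-=\frac d{dt}\log|B_t|\ \text{ in }B_t,\qquad\partial_{\mathbf n}\phi_-=\mathcal V\ \text{ on }\partial B_t .
$$
This Neumann problem is solvable because $\int_{\partial B_t}\mathcal V=\frac d{dt}|B_t|$. The resulting Taylor coefficients are compatible data. ∎

## Appendix A. Basic estimates

**Lemma A.1.** Under the assumptions of Section 3, for $1\le l\le k$,
$$
\|\nabla u\|_{H^l}\lesssim\|\operatorname{div}(\mathsf G\nabla u)\|_{H^{l-1}}+|\mathsf G\nabla u\cdot N|_{l-1/2}+\sum_{0\le l'<l}\Lambda^{l-l'}\|\nabla u\|_{H^{l'}},\tag{A.1}
$$
$$
|\zeta|_{l+1/2}\lesssim|\overline{\operatorname{div}}(\mathsf T\bar\nabla\zeta)|_{l-3/2}+\sum_{0\le l'<l}\Lambda^{l-l'}|\zeta|_{l'+1/2}.\tag{A.2}
$$
For variational solutions, the left sides are finite whenever the right sides are.

*Proof.* For $l=1$ these are the classical regularity estimates for the conormal problem and for an elliptic equation on a closed surface. In $\Omega^+$ one sums the local estimates over unit balls, subtracting the mean of $u$ on each ball.

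For larger $l$, apply the case $l=1$ to derivatives of the solution. Near $\Gamma$, use tangential derivatives and recover the normal ones from the equation. When $i$ derivatives fall on a coefficient, the order of the unknown drops by $i$, and by (3.1) the cost is at most $C\Lambda^i$. ∎

**Lemma A.2.** There are linear operators $S_s$, $s\ge1$, on smooth causal quadruples such that, for $k\le l$ and uniformly in $\varepsilon$,
$$
\|S_s\mathbf z\|_l\le Cs^{l-k}\|\mathbf z\|_k,\qquad\|(1-S_s)\mathbf z\|_k\le Cs^{k-l}\|\mathbf z\|_l .
$$

*Proof.* Extend the components by zero to the past, and extend them across $\Gamma$ and beyond $T$ by Seeley's operator [19]. This extension is bounded for the norms $\|\nabla\phi_+\|_{H^k}$ and $\|\phi_+\|_{H^k}$ separately, because the first controls $\phi_+$ in the collar.

Next convolve at scale $1/s$ with a Schwartz kernel that is supported in $t\ge0$, has integral one, and has vanishing higher moments. Its time factor can be obtained by multiplicatively mollifying the function constructed in [21, Ch. VI, §3.2]. On $\Gamma$, replace the spatial convolution by the projection onto Laplace eigenvalues at most $s^2$. Finally, restrict to the original domains and subtract the mean of $\phi_-$.

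Convolution commutes with $\nabla$ and preserves causality, and the bounds follow from Plancherel's theorem. ∎
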